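\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\PE}{\mathit{PE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fG}{\mathfrak{G}}

\begin{document}

\title{Approximating Partial and Conditional Expectations in Markov Decision Processes by Plain Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Piribauer and Baier proved that maximal partial and conditional expectations in Markov decision processes (MDPs) with integer weights can be approximated within $\epsilon$ in time exponential in the size of the MDP and polynomial in $\log(1/\epsilon)$. We give a short proof that uses only textbook results. It shows that one may simply assign payoff $0$ to every path whose accumulated weight leaves a large window. One potential function, obtained by linear programming, determines how large the window must be. No end components have to be removed, and no saturation points or boundary values have to be computed. The same argument recovers the polynomial-time finiteness tests and the existence of optimal weight-based deterministic schedulers.
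\end{abstract}

\section{Introduction}

The classical stochastic shortest path problem concerns the expected weight that a Markov decision process (MDP) accumulates on its way to a goal state, under schedulers that get there almost surely \cite{BT91}. When the goal may be missed, two objectives take its place. The \emph{partial expectation} counts the unsuccessful paths as $0$. The \emph{conditional expectation} averages over the successful paths only.

Piribauer and Baier \cite{PB19} studied both objectives for weights of either sign. They showed that optimal values can be irrational and that optimal schedulers can require infinite memory. Their main algorithmic result is that finite optimal values can nevertheless be approximated in time exponential in the size of the MDP and polynomial in $\log(1/\epsilon)$.

The most naive algorithm would track the accumulated weight within a window $[-N,N]$ and pay $0$ once it leaves. This loses some gains. It also forgives debts, and a maximizing scheduler may steer out of the window on purpose. The following example indicates why this does no harm.

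\begin{example}
Let the initial state have two actions, both of weight $-1$. Action $\alpha$ leads to the goal. Action $\beta$ loops with probability $p$ and leads to the goal otherwise. If $p=1$, a scheduler can leave the window and avoid paying. But then it can also avoid paying in the original MDP, by looping forever. If $p<1$, payment cannot be avoided in the original MDP. But then the window is left with probability at most $p^{N}$.
\end{example}

\para{Contributions.}
We prove that the naive algorithm is correct for every MDP with finite optimal value. This gives a simpler proof of the approximation theorem of \cite{PB19}, with the same hypotheses and time bound (Theorem~\ref{thm:main}). There are two steps.
\begin{enumerate}
\item If the value is finite, there is a potential under which each action either loses weight on average or changes nothing. Large increases of the weight are therefore exponentially unlikely (Section~\ref{sec:finite}).
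\item Let a scheduler give up the goal at its first opportunity after leaving half of the window. It loses almost nothing, and afterwards it hardly matters whether the payoff is truncated (Section~\ref{sec:approx}).
\end{enumerate}
Conditional expectations are then found by bisection on the original MDP. The other positive results of \cite{PB19} for integer weights follow along the way: the finiteness tests in Section~\ref{sec:finite}, and the optimal schedulers in Section~\ref{sec:opt}.

The proof in \cite{PB19} first removes end components of weight zero by the spider construction of \cite{BBDGS18}. It bounds the weight in each maximal end component and in their quotient, and it computes two lexicographically optimal schedulers to supply values at the ends of the window. Its error analysis uses a lower saturation point and the existence of an optimal scheduler. Our approximation proof needs none of these steps.

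\para{Related work.}
For non-negative weights, exact algorithms are given in \cite{CFKPS13} for partial and in \cite{BKKW17} for conditional expectations. For integer weights, the exact threshold problems are Positivity-hard \cite{PB24}.

Several of our ingredients are known. Martingales built from mean-payoff linear programs \cite{HK79} are used to bound a counter in \cite{BBEK13} and in \cite{PB19}. Both papers cut the counter with carefully chosen boundary values, and \cite{BBEK13} warns that plain cuts can badly distort one-counter models. Playing off circulations against a potential with as many strict inequalities as possible is a technique of Zuleger \cite{Z20}, extended to MDPs by Ajdar\'ow and Ku\v{c}era \cite{AK23}. The finiteness criteria are those of \cite{BBDGS18,BKKW17,PB19}. From \cite{PB19} we also take the bias, the bisection, the decomposition of paths in Proposition~\ref{prop:ce}, and the idea of obtaining optimal schedulers as limits. Our contribution is the truncation argument (Lemma~\ref{lem:cut}) and the observation that one potential on the unmodified MDP is all it needs.

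\section{Preliminaries}\label{sec:prelim}

\para{Notations for Markov decision processes.}
An MDP $\cM=(S,\Act,P,\sinit,\wgt)$ has finitely many states and actions, rational transition probabilities $P(s,\alpha,t)$, and integer weights $\wgt(s,\alpha)$. Every state has an enabled action. A \emph{pair} $a=(s,\alpha)$ is a state with an action enabled in it, and its \emph{successors} are the states $t$ with $P(a,t)>0$. The size of $\cM$ is the length of its binary encoding. We put $n=|S|$, write $\delta$ for the least positive transition probability, and let $W=\max\{1,\max_a|\wgt(a)|\}$.

There is an absorbing state $\goal$, whose only action is a loop of weight $0$. We assume that every state is reachable from $\sinit$, and that $\goal$ is reachable from every state except possibly one further absorbing state $\fail$. This is arranged by deleting unreachable states and merging those that cannot reach $\goal$. (If $\sinit$ cannot reach $\goal$, the partial expectation is $0$ and the conditional expectation is undefined.)

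\para{Scheduler.}
Schedulers may use the history and may randomize. A \emph{weight-based deterministic} scheduler is a function from $S\times\mathbb{Z}$ to enabled actions, applied to the current state and accumulated weight. We write $s_i$ and $w_i$ for the state and accumulated weight after $i$ steps, so $w_0=0$. Probabilities $\Pr^{\fS}$ and expectations $\E^{\fS}$ refer to runs from $\sinit$ unless stated otherwise. We abbreviate $\E[Y\cdot\mathbf{1}_B]$ by $\E[Y;B]$ and $\max\{Y,0\}$ by $Y^+$. A bound that holds for all starting states and schedulers also applies after a stopping time, by conditioning on the history.

\para{Reaching and avoiding the goal.}
Let $Y_0=\{\goal\}$. Obtain $Y_{j+1}$ from $Y_j$ by adding every state all of whose actions have a successor in $Y_j$, and put $Z=S\setminus Y_n$. Every state of $Z$ has an action with all successors in $Z$. We call such actions \emph{safe}. A scheduler \emph{quits} in a state of $Z$ by using only safe actions from then on, so that it never reaches $\goal$. In contrast, induction on $j$ shows that
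\begin{equation}\label{eq:reach}
\text{from $s\notin Z$, every scheduler reaches $\goal$ within $n$ steps with probability $\ge\delta^n$.}
\end{equation}
We also fix a memoryless scheduler $\fU$ that always takes the first action of a path to $\goal$ with fewest steps. From any state other than $\fail$, it reaches $\goal$ within $n$ steps with probability at least $\delta^n$. Its expected time to absorption is therefore at most $n/\delta^n$, and the expected absolute value of the weight it collects is at most $nW/\delta^n$.

\para{Standard results.}
We use polynomial-time linear programming, the ergodic theorem for finite Markov chains, and the following facts.
\begin{description}
\item[(F1)] Consider a system $A^{\top}h\ge g$. If it has no solution, there is $x\ge0$ with $Ax=0$ and $g^{\top}x>0$ (Farkas' lemma). If it has solutions and its $a$-th inequality is tight in all of them, there is $x\ge0$ with $Ax=0$, $g^{\top}x=0$ and $x_a>0$ (strict complementarity). See \cite[Ch.~7]{Sch86}.
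\item[(F2)] A martingale with uniformly bounded increments almost surely either converges to a finite limit or is unbounded both above and below. A non-negative supermartingale starting at $1$ ever reaches $[y,\infty)$ with probability at most $1/y$. See \cite[Ch.~4]{Dur19}.
\item[(F3)] In a finite MDP with real rewards, some memoryless deterministic scheduler maximizes the expected mean payoff. For rational data, the optimal value is computable in polynomial time by linear programming. See \cite{HK79} and \cite[Ch.~9]{Put94}.
\end{description}

\section{Partial and Conditional Expectations in MDPs}\label{sec:finite}

We recall the two objectives and then derive the estimates that follow from their finiteness.

\para{Partial and conditional expectation.}
For a \emph{bias} $b\in\mathbb{R}$, let $X_b$ be $b$ plus the final accumulated weight on paths that reach $\goal$, and $0$ on all other paths. Put
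\[
\PE^{\fS}[b]=\E^{\fS}[X_b],\qquad \CE^{\fS}=\E^{\fS}[X_0\mid\Diamond\goal].
\]
Let $\PE^{\sup}[b]$ and $\CE^{\sup}$ be the suprema over the schedulers for which these are defined. We omit $b$ when it is $0$. If $\CE^{\fS}$ is defined, then for all $\theta\in\mathbb{R}$,
\begin{equation}\label{eq:bias}
\PE^{\fS}[-\theta]=\Pr^{\fS}(\Diamond\goal)\cdot(\CE^{\fS}-\theta).
\end{equation}
In particular, $\CE^{\sup}<\infty$ implies $\PE^{\sup}<\infty$.

\para{Finiteness of partial expectations.}
Given $h\colon S\to\mathbb{Q}$, the \emph{increments} of a pair $a=(s,\alpha)$ are the numbers $\wgt(a)+h(t)-h(s)$, where $t$ is a successor of $a$. Their mean is the \emph{drift}
\[
d_h(a)=\wgt(a)+\sum_t P(a,t)\,h(t)-h(s).
\]
We call $h$ a \emph{potential} if, for every pair, either the drift is negative or all increments are $0$.

\begin{proposition}\label{prop:pot}
There is a polynomial-time algorithm that either returns a potential or correctly reports that $\PE^{\sup}=\infty$.
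\end{proposition}

\begin{proof}
Call a state \emph{divergent} if some scheduler started there achieves $\sup_i w_i=\infty$ almost surely. A divergent state forces $\PE^{\sup}=\infty$. Indeed, try to follow a fixed path from $\sinit$ to it, and switch to $\fU$ if the run deviates. If the path is completed, run the diverging scheduler until the total weight is at least $k$, and then switch to $\fU$. The diverging scheduler almost surely avoids $\fail$. So, if the path has probability $p>0$, the partial expectation is at least $p\,\delta^nk-O(1)$ as $k\to\infty$.

We apply (F1) to the system
\begin{equation}\label{eq:lp}
d_h(a)\le0\qquad\text{for all pairs }a.
\end{equation}
Here $g=\wgt$, and the vectors $x\ge0$ with $Ax=0$ are the \emph{circulations}: they satisfy $x(t)=\sum_a x(a)P(a,t)$ for all states $t$, where $x(t):=\sum_\alpha x(t,\alpha)$. A non-zero circulation defines a Markov chain on $\{s:x(s)>0\}$, which chooses $\alpha$ in $s$ with probability $x(s,\alpha)/x(s)$. The measure $x$ is positive and invariant for this chain, so the chain splits into closed irreducible classes. In each class, almost surely every transition is taken infinitely often, and $w_i/i$ tends to a positive multiple of the sum of $x(a)\wgt(a)$ over the pairs of the class.

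If \eqref{eq:lp} has no solution, some circulation has $\sum_a x(a)\wgt(a)>0$. Then $w_i\to\infty$ in one of its classes, and we report $\PE^{\sup}=\infty$.

Otherwise, for each pair $a$ compute a solution maximizing $\min\{1,-d_h(a)\}$, and let $h$ be the average of these solutions. An inequality that is tight for $h$ is then tight for all solutions. If $h$ is a potential, return it. If not, some pair $a$ has drift $0$ and a non-zero increment. By (F1), there is a circulation $x$ with $x(a)>0$ and
\[
\sum_{a'}x(a')\,d_h(a')=\sum_{a'}x(a')\,\wgt(a')=0 .
\]
So all pairs in the support of $x$ have drift $0$. In the class of $a$, the process $w_i+h(s_i)$ is thus a martingale with bounded increments. It does not converge, because it makes the same non-zero increment infinitely often. By (F2) it is almost surely unbounded above, and we again report $\PE^{\sup}=\infty$. \qed
\end{proof}

Let $L$ denote the number of steps before the first visit to $Z\cup\{\goal\}$.

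\begin{lemma}[Tail bounds]\label{lem:tail}
From a potential $h$ one can compute in polynomial time an integer $\Lambda\ge nW/\delta^n$ such that, for all starting states, all schedulers and all real $k>0$,
\begin{align}
\Pr(\exists i: w_i\ge k)&\le e^{1-k/\Lambda},\label{eq:up}\\
\Pr(W\cdot L\ge k)&\le e^{1-k/\Lambda}.\label{eq:exit}
\end{align}
\end{lemma}

\begin{proof}
Put $D=W+\max h-\min h$, which bounds the absolute value of all increments. Let $\eta$ be the largest number in $(0,1]$ such that all negative drifts are at most $-\eta$. Take $\Lambda=\lceil\max\{D^2/\eta,\,nW/\delta^n\}\rceil$, and note that $\Lambda\ge D$.

Let $\xi$ be the random increment of a pair. If its drift is negative, the inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
\[
\E[e^{\xi/\Lambda}]\le1-\eta/\Lambda+D^2/\Lambda^2\le1 .
\]
Otherwise $\xi=0$. Hence $\exp((w_i+h(s_i)-h(s_0))/\Lambda)$ is a supermartingale starting at $1$. It is at least $e^{k/\Lambda-1}$ whenever $w_i\ge k$, so (F2) yields \eqref{eq:up}.

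By \eqref{eq:reach}, $\Pr(L>jn)\le(1-\delta^n)^j\le e^{-j\delta^n}$ for all integers $j\ge0$. The choice $j=\lceil k/(nW)\rceil-1$ yields \eqref{eq:exit}. \qed
\end{proof}

Summing \eqref{eq:up} over $k=1,2,\dots$ shows that every scheduler satisfies
\begin{equation}\label{eq:ub}
\E^{\fS}[X_b^+]\le|b|+\E^{\fS}[\sup\nolimits_i w_i]\le|b|+3\Lambda .
\end{equation}
Thus \emph{$\PE^{\sup}$ is finite if and only if a potential exists, and this is decidable in polynomial time.}

From now on, assume $\PE^{\sup}<\infty$. Fix the number $\Lambda$ obtained from Proposition~\ref{prop:pot} and Lemma~\ref{lem:tail}. It is computed in polynomial time, so it is at most exponential in the size of $\cM$. By \eqref{eq:ub}, $\PE^{\fS}[b]\in[-\infty,\infty)$ is defined for all $\fS$ and $b$.

\para{Finiteness of conditional expectations.}
A finite path from $\sinit$ is \emph{safe} if $\sinit\in Z$ and the path uses only safe actions. Put $q=\delta^{2n}$ and $c=\CE^{\sup}$.

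\begin{proposition}\label{prop:ce}
The value $c$ is finite if and only if no safe path contains a cycle of positive weight. In that case $|c|\le3\Lambda/q$, and
\begin{equation}\label{eq:slope}
\PE^{\sup}[-\theta]\le0\ \text{ for }\theta\ge c,\qquad
\PE^{\sup}[-\theta]\ge q\,(c-\theta)\ \text{ for }\theta<c .
\end{equation}
\end{proposition}

\begin{proof}
To \emph{attempt} a safe path means to play its actions and to quit if the run deviates from it. This is possible because the run stays in $Z$.

Suppose a safe path contains a positive cycle. Attempt to reach the cycle and traverse it $j$ times, and on success continue with $\fU$. The resulting conditional expectation tends to infinity with $j$.

Now suppose there is no such cycle. We claim that if $\CE^{\fS}>\theta$, then some scheduler $\fT$ has both $\CE^{\fT}>\theta$ and $\Pr^{\fT}(\Diamond\goal)\ge q$. If $\sinit\notin Z$, take $\fT=\fS$ and use \eqref{eq:reach}. Otherwise, every path to $\goal$ has a unique prefix $\pi\alpha$ in which $\pi$ is safe and $\alpha$ is not. As $\CE^{\fS}$ is an average over these prefixes, one of them satisfies
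\[
\E^{\fS}[X_0\mid\pi\alpha,\ \Diamond\goal]>\theta .
\]
Deleting cycles from $\pi$ gives a safe path $\pi'$ with the same last state, fewer than $n$ steps, and $\wgt(\pi')\ge\wgt(\pi)$. Let $\fT$ attempt $\pi'$, play $\alpha$, and continue as $\fS$ does after $\pi\alpha$. Then $\CE^{\fT}>\theta$. Moreover, $\fT$ leaves $Z$ with probability at least $\delta^n$, so it reaches $\goal$ with probability at least $q$ by \eqref{eq:reach}. This proves the claim.

The claim and \eqref{eq:ub} give $c\le3\Lambda/q$, while $c\ge\CE^{\fU}\ge-\Lambda/q$. The first part of \eqref{eq:slope} follows from \eqref{eq:bias}. For the second, apply the claim to any $\theta'\in(\theta,c)$ to get $\PE^{\sup}[-\theta]\ge q(\theta'-\theta)$, and let $\theta'$ tend to $c$. \qed
\end{proof}

Positive cycles are detected by the Bellman--Ford algorithm, so the finiteness of $\CE^{\sup}$ is also decidable in polynomial time.

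\section{Approximation}\label{sec:approx}

This section proves the main theorem.

\begin{theorem}[Piribauer and Baier \cite{PB19}]\label{thm:main}
Given an MDP $\cM$ with integer weights and $\PE^{\sup}<\infty$, and given $\epsilon>0$, one can compute a rational number within $\epsilon$ of $\PE^{\sup}$ in time exponential in the size of $\cM$ and polynomial in $\log(1/\epsilon)$. If $\CE^{\sup}<\infty$, the same holds for $\CE^{\sup}$.
\end{theorem}

We bound the error of truncation, solve the truncated problem, and finally pass to conditional expectations. We may assume that $\epsilon\le1$ is a power of $1/2$.

\para{Truncation.}
Let $R=\sup_i|w_i|$, which is finite on all paths that reach $\goal$. For $K\in\mathbb{N}\cup\{\infty\}$, define
\[
\PE_K^{\fS}[b]=\E^{\fS}[X_b;\,R\le K],\qquad \PE_K^{\sup}[b]=\sup_{\fS}\PE_K^{\fS}[b].
\]
The case $K=\infty$ is the original problem. Put $r(N)=700\,\Lambda^2e^{-N/(8\Lambda)}$.

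\begin{lemma}[Truncation]\label{lem:cut}
Let $b\in\mathbb{R}$ and let $N\ge2(|b|+W)$ be an integer. Then
\begin{enumerate}
\item[(a)] $\E^{\fS}[X_b^+;\,R>N]\le r(N)$ for every scheduler $\fS$, and
\item[(b)] $\bigl|\PE^{\sup}[b]-\PE_{2N}^{\sup}[b]\bigr|\le2r(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X_b$ and fix $\fS$. Both parts use the following summation. Let $M\ge N$ be an integer, and let $B\subseteq\Diamond\goal$ be an event with $\Pr^{\fS}(B,\,R\ge k)\le2e^{1-k/(4\Lambda)}$ for all integers $k>M$. Since $|X|\le2R$ when $R>M$, and $k\le8\Lambda e^{k/(8\Lambda)}$,
\begin{equation}\label{eq:sum}
\E^{\fS}[|X|;\,B,\,R>M]\le\sum_{k>M}4k\,e^{1-k/(4\Lambda)}
\le32e\Lambda\sum_{k>M}e^{-k/(8\Lambda)}\le r(M).
\end{equation}

(a) Suppose $X>0$ and $R\ge k>N$. Either the weight rises to at least $k$, or it falls to at most $-k$ and afterwards gains at least $k-|b|\ge k/2$. Apply \eqref{eq:up} at time $0$ and at the first time that $w_i\le-k$. The two probabilities sum to at most $e^{1-k/\Lambda}+e^{1-k/(2\Lambda)}$. So \eqref{eq:sum} applies with $B=\{X>0\}$ and $M=N$.

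(b) Let $\tau$ be the first time with $|w_\tau|>N$, and let $\sigma$ be the first time from $\tau$ on with $s_\sigma\in Z\cup\{\goal\}$. Either time is $\infty$ if it does not exist. Let $\fS'$ follow $\fS$ until time $\sigma$, and quit there if $s_\sigma\in Z$. Let $B$ be the event that $\goal$ is reached, and no later than time $\sigma$. For every $K'$,
\begin{equation}\label{eq:quit}
\PE_{K'}^{\fS'}[b]=\E^{\fS}[X;\,B,\,R\le K'].
\end{equation}

Suppose $B$ occurs and $R\ge k>2N$. Up to time $\tau$ we have $|w_i|\le N+W$, and after time $\sigma$ the weight is constant. Hence $W(\sigma-\tau)\ge k-N-W\ge k/4$. By \eqref{eq:exit}, applied at time $\tau$, this has probability at most $e^{1-k/(4\Lambda)}$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:far}
\E^{\fS}[|X|;\,B,\,R>2N]\le r(2N)\le r(N).
\end{equation}

Now let $K,K'\in\{2N,\infty\}$. Every path satisfies
\[
X\,\mathbf{1}_{R\le K}\ \le\ X\,\mathbf{1}_{B,\,R\le K'}\ +\ X^+\,\mathbf{1}_{R>N}\ +\ |X|\,\mathbf{1}_{B,\,R>2N}.
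\]
Indeed, outside $B$, a path with $X\ne0$ reaches $\goal$ after time $\sigma\ge\tau$, so it has $R>N$. Inside $B$, the first two indicators agree unless $R>2N$. Taking expectations and using \eqref{eq:quit}, (a) and \eqref{eq:far}, we obtain
\[
\PE_K^{\fS}[b]\le\PE_{K'}^{\fS'}[b]+2r(N)\le\PE_{K'}^{\sup}[b]+2r(N).
\]
Take the supremum over $\fS$. The choices $(K,K')=(\infty,2N)$ and $(2N,\infty)$ give the two inequalities of (b). \qed
\end{proof}

\para{Approximating optimal partial expectations.}
For finite $K$, let $\cM_K$ be the finite MDP that runs $\cM$ and records the accumulated weight. Its states are the $(s,w)\in S\times\{-K,\dots,K\}$, together with a sink that is entered when the weight leaves this range. It starts in $(\sinit,0)$. Give reward $w+b$ to each step in $(\goal,w)$, and reward $0$ to all other steps. The mean payoff of a path is then exactly $X_b\mathbf{1}_{R\le K}$.

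By (F3), the value $\PE_K^{\sup}[b]$ is attained by a weight-based deterministic scheduler. For rational $b$, it is computable in time polynomial in $K$, the size of $\cM$ and the encoding length of $b$. Choose $K=2N$ with
\[
N=2\lceil|b|\rceil+2W+8\Lambda\bigl\lceil\log_2(1400\,\Lambda^2/\epsilon)\bigr\rceil .
\]
Then $2r(N)\le\epsilon$, and Lemma~\ref{lem:cut} gives the following.

\begin{corollary}\label{cor:pe}
For rational $b$, the value $\PE^{\sup}[b]$ can be approximated within $\epsilon$ in time polynomial in $\Lambda$, $|b|$, $\log(1/\epsilon)$, the size of $\cM$ and the encoding length of $b$.
\end{corollary}

As $\Lambda$ is at most exponential, the case $b=0$ is the first half of Theorem~\ref{thm:main}.

\para{Transfer to conditional expectations.}
Let $c=\CE^{\sup}<\infty$. We maintain rationals $\ell\le u$ with $\ell\le c\le u+2\epsilon$. By Proposition~\ref{prop:ce}, we can start with $\ell=-3\Lambda/q$ and $u=3\Lambda/q$. In each round, put $\theta=(\ell+u)/2$ and compute a number $v$ within $q\epsilon$ of $\PE^{\sup}[-\theta]$.
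\begin{itemize}
\item If $v>q\epsilon$, then $\PE^{\sup}[-\theta]>0$, so $\theta<c$ by \eqref{eq:slope}. Set $\ell=\theta$.
\item Otherwise $\PE^{\sup}[-\theta]\le2q\epsilon$, so $c\le\theta+2\epsilon$ by \eqref{eq:slope}. Set $u=\theta$.
\end{itemize}
After $\lceil\log_2(6\Lambda/(q\epsilon))\rceil$ rounds we have $u-\ell\le\epsilon$, and so $|c-\ell|\le3\epsilon$. Throughout, $|\theta|\le3\Lambda/q$ is at most exponential in the size of $\cM$. The encoding length of $\theta$, the number of rounds and $\log(1/(q\epsilon))$ are polynomial in the size of $\cM$ and $\log(1/\epsilon)$. Hence Corollary~\ref{cor:pe} gives the required running time. Running the procedure with $\epsilon/4$ in place of $\epsilon$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{Existence of Optimal Schedulers}\label{sec:opt}

In \cite{PB19}, optimal schedulers are an ingredient of the approximation proof. Here they come afterwards, as limits of optimal schedulers for growing windows.

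\begin{lemma}\label{lem:limit}
For every sequence $\fG_1,\fG_2,\dots$ of weight-based deterministic schedulers, there is a weight-based deterministic scheduler $\fG$ such that
\[
\PE^{\fG}[b]\ge\liminf_{j\to\infty}\PE_{2j}^{\fG_j}[b]\qquad\text{for all }b\in\mathbb{R}.
\]
\end{lemma}

\begin{proof}
By K\H{o}nig's lemma, there is a $\fG$ that, for each $N$, agrees on $S\times\{-N,\dots,N\}$ with infinitely many $\fG_j$. For such $j$ with $2j\ge N\ge2(|b|+W)$, Lemma~\ref{lem:cut}(a) gives
\[
\PE_{2j}^{\fG_j}[b]\le\PE_N^{\fG_j}[b]+r(N)=\PE_N^{\fG}[b]+r(N).
\]
As $N\to\infty$, the right side tends to $\PE^{\fG}[b]$. This follows from monotone convergence for the positive and negative parts of $X_b$, the former being integrable. \qed
\end{proof}

\begin{theorem}[Piribauer and Baier \cite{PB19}]
Each of $\PE^{\sup}[b]$ and $\CE^{\sup}$, if finite, is attained by a weight-based deterministic scheduler.
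\end{theorem}

\begin{proof}
For the partial expectation, let $\fG_j$ be weight-based deterministic and attain $\PE_{2j}^{\sup}[b]$. These values tend to $\PE^{\sup}[b]$ by Lemma~\ref{lem:cut}(b), so Lemma~\ref{lem:limit} provides an optimal scheduler.

For $c=\CE^{\sup}$, let $\fG_j$ instead attain $\PE_{2j}^{\sup}[1/j-c]$. Put $y_j=\PE_{2j}^{\fG_j}[-c]$ and $p_j=\Pr^{\fG_j}(\Diamond\goal,\,R\le2j)$. For large $j$, Lemma~\ref{lem:cut}(b) and \eqref{eq:slope} give
\[
y_j\le2r(j),\qquad y_j+p_j/j\ge q/j-2r(j).
\]
Since $j\,r(j)\to0$ and $p_j\le1$, it follows that $y_j\to0$ and $\liminf p_j\ge q$. The scheduler $\fG$ of Lemma~\ref{lem:limit} therefore satisfies
\[
\PE^{\fG}[-c]\ge0,\qquad \PE^{\fG}[1-c]\ge\liminf_j\,(y_j+p_j)\ge q>0 .
\]
By the second inequality, $\fG$ reaches $\goal$ with positive probability. By the first and \eqref{eq:bias}, $\CE^{\fG}\ge c$. \qed
\end{proof}

\section{Conclusion}

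The approximation theorem for integer weights rests on two tail bounds. The accumulated weight is unlikely to rise far, and a run is unlikely to go on for long without either reaching the goal or getting a chance to quit. Together they make plain truncation accurate, even though it forgives negative payoffs. The corresponding results for minimal expectations follow by negating all weights. The proof does not lower the exponential running time, and it leaves the decidability of the exact threshold problems \cite{PB24} untouched.

\end{document}
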